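\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\def\R{{\mathbb R}}
\def\O{\Omega}
\def\e{\varepsilon}
\def\s{\sigma}
\def\l{\lambda}
\def\p{\partial}
\def\mc{\mathcal}
\def\one{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Seasonal forcing: A mechanism that destroys uniqueness in weakly coupled diffusive Lotka--Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a static habitat, two diffusing species under weak competition or weak symbiosis have at most one coexistence state, whatever their growth rates. This paper proves that every seasonal variation, however small, destroys this principle. Given any domain, any positive interaction coefficients and any nonconstant periodic function $g$, there are growth rates $\l(x)+g(t)$ and $\mu(x)+g(t)$ that support as many linearly stable coexistence states as desired. Their minimal periods can be any prescribed multiples of the minimal period of $g$, even on an interval. A Picone identity shows that uniqueness survives in an approximate form.
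\end{abstract}

\begin{keyword}
periodic-parabolic systems \sep weak competition \sep weak symbiosis \sep multiplicity of coexistence states \sep stable subharmonics \sep Picone identity
\MSC[2020] 35K57 \sep 35B10 \sep 35B35 \sep 37C65 \sep 92D25
\end{keyword}
\end{frontmatter}

\section{Introduction}

Vito Volterra, born in Ancona in 1860 and educated in Pisa, was in his sixties when U. D'Ancona showed him the statistics of the Adriatic fisheries. The equations he wrote to explain them, found independently by A. J. Lotka, became the basic models for interacting species. Their simplest form ignores two features of every real environment: it varies from place to place, and it varies with the seasons. For two weakly interacting species, each feature separately is now known to leave the simple dynamics of the original equations intact. This paper studies them together.

We consider the problem
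\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
\p_tu+\mc L_1u=(\l(x)+g(t))u-au^2+\iota\, buv&\hbox{in }\O,\\
\p_tv+\mc L_2v=(\mu(x)+g(t))v-dv^2+\iota\, cuv&\hbox{in }\O,\\
\mc B_1u=\mc B_2v=0&\hbox{on }\p\O,
\end{array}\right.
\end{equation}
where $\iota=-1$ for competition and $\iota=1$ for symbiosis. Here $\O\subset\R^N$, $N\ge1$, is a bounded domain of class $\mc C^2$, and
\[
\mc L_j:=-\mathrm{div}(A_j\nabla\cdot)+C_j,\qquad j=1,2,
\]
with $A_j$ symmetric, positive definite and of class $\mc C^1$ on $\bar\O$, and $C_j\in\mc C(\bar\O)$. The diffusion rates are included in $A_j$. On each component of $\p\O$, $\mc B_j$ is either the Dirichlet operator or $\langle A_j\nabla\cdot,\mathrm n\rangle+\beta_j$, with $\beta_j\in\mc C^1$ of arbitrary sign. The functions $\l,\mu,a,b,c,d$ are continuous on $\bar\O$, and the last four are positive. The seasonal term $g$ is continuous and $T$-periodic. We assume that it has zero mean, since the mean can be included in $\l$ and $\mu$. Thus the seasons act in the same way on both species and at all places.

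A \emph{coexistence state of order $k$} is a solution with both components positive in $\O\times\R$ for which $kT$ is the least positive multiple of $T$ that is a period. It is a \emph{subharmonic} if $k\ge2$. It is \emph{linearly stable} if the period map of its linearization has spectral radius less than one.

Suppose that $a,b,c,d$ are constants with
\begin{equation}\label{1.2}
bc<ad.
\end{equation}
For $g=0$, X. He and W. M. Ni \cite{HN} proved that the competition model has at most one coexistence state, which is globally attracting, for all growth rates and all diffusion rates. This settled a conjecture of Y. Lou \cite{Lou}. By means of a Picone identity, S. Fern\'andez-Rinc\'on and J. L\'opez-G\'omez \cite{FRLG} obtained the same conclusion for symbiosis, for the operators above, and for a class of variable interaction coefficients. In the opposite situation, when $g$ is arbitrary but the habitat is homogeneous and isolated, uniqueness follows by comparison with the non-spatial model.

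The periodic-parabolic theory goes back to C. Cosner and A. C. Lazer \cite{CL}, S. Ahmad and A. C. Lazer \cite{AL}, and P. Hess \cite{Hess}. In the borderline case $a=b=c=d$, V. Hutson, K. Mischaikow and P. Pol\'a\v cik \cite{HMP} discovered that periodic resources can change the outcome of competition, and X. Bai, X. He and W. M. Ni \cite{BHN} analyzed that model in depth. To our knowledge, it was not known whether \eqref{1.2}, or any stronger smallness condition on $b$ and $c$, implies uniqueness in all periodic habitats. We show that no such condition exists.

Section \ref{s2} contains the positive part of the answer. Under \eqref{1.2}, the relative distance in $L^3$ between two coexistence states is bounded in terms of the amplitude of the seasons, independently of the habitat. Section \ref{s3} transfers periodic dynamics from a class of ordinary differential systems to \eqref{1.1}.

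Section \ref{s4} proves the main result, Theorem \ref{th4.1}: \emph{for any $\O$, $\mc L_j$, $\mc B_j$, $a$, $b$, $c$, $d$ and $\iota$, any $g\neq0$ of minimal period $T$, and any positive integers $k_1,\dots,k_n$, there are smooth $\l$ and $\mu$ for which \eqref{1.1} has $n$ different linearly stable coexistence states, of orders $k_1,\dots,k_n$.} Both the interactions and the seasons may be as weak as one wishes.

The subharmonics deserve a comment. They cannot occur in the non-spatial competition model, by P. de Mottoni and A. Schiaffino \cite{MS}, nor in scalar equations on an interval, by P. Brunovsk\'y, P. Pol\'a\v cik and B. Sandstede \cite{BPS}. Autonomous monotone systems have no attracting cycles, by M. W. Hirsch \cite{Hi}. Stable subharmonics of monotone equations were constructed by P. Tak\'a\v c \cite{Ta}, E. N. Dancer and P. Hess \cite{DH}, and P. Pol\'a\v cik and E. Yanagida \cite{PY}, who designed the nonlinearity and its dependence on time. Here both are given in advance, and only the static growth rates are chosen. These rates depend on $g$ and are very large and irregular, so the theorem does not predict multiplicity in mildly heterogeneous habitats.

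Finally, Section \ref{s5} treats the classical model of two competitors that share one resource,
\begin{equation}\label{1.3}
\left\{\begin{array}{ll}
\p_tu-d_1\Delta u=u(m(x,t)-u-bv)&\hbox{in }\O,\\
\p_tv-d_2\Delta v=v(m(x,t)-cu-v)&\hbox{in }\O,\\
\p_{\mathrm n}u=\p_{\mathrm n}v=0&\hbox{on }\p\O.
\end{array}\right.
\end{equation}
For all $b,c>0$ and $d_1\ne d_2$, the same multiplicity occurs for a suitable periodic $m$. When $b,c<1$, uniqueness holds for every periodic $m$ if, and only if, $d_1=d_2$.

\section{A Picone estimate for periodic coexistence states}\label{s2}

\noindent Throughout, $G$ is the primitive of $g$ with $\min G=0$, and $\varphi_j\in\mc C^1(\bar\O)$ is a positive principal eigenfunction of $(\mc L_j,\mc B_j)$; see \cite[Ch. 7]{LG}. By parabolic regularity and Hopf's lemma, the components of a coexistence state have continuous spatial gradients and lie between two positive multiples of $\varphi_1$ and $\varphi_2$, respectively.

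Let $\mathfrak a$ be the bilinear form of $(\mc L_1-\l,\mc B_1)$. We use the Picone identity of \cite[Th. 2.1]{FRLG} in its weak form. If $X,Y\in\mc C^1(\bar\O)$, $Y$ lies between two positive multiples of $\varphi_1$, $X/Y$ is bounded, and $h$ is of class $\mc C^1$ near the closure of its range, then
\begin{equation}\label{2.1}
\mathfrak a\big(X,Yh(\tfrac XY)\big)-\mathfrak a\big(Y,Xh(\tfrac XY)\big)
=\int_\O Y^2h'(\tfrac XY)\langle A_1\nabla\tfrac XY,\nabla\tfrac XY\rangle.
\end{equation}
Indeed, the test functions are Lipschitz, the terms without derivatives cancel, and the others add up to the right hand side.

\begin{theorem}\label{th2.1}
Let $a,b,c,d$ be constants satisfying \eqref{1.2}, and let $(u_1,v_1)$, $(u_2,v_2)$ be coexistence states of \eqref{1.1} of any orders. Denote by $\bar u(x)$ and $\underline u(x)$ the maximum and the minimum of $u_i(x,t)$ over $t\in\R$ and $i=1,2$, and define $\bar v$, $\underline v$ likewise. Then
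\[
\|\bar u-\underline u\|_{3}+\|\bar v-\underline v\|_{3}\le C\,(e^{\max G}-1)\,(\|\bar u\|_{3}+\|\bar v\|_{3}),
\]
where $C$ depends only on $a,b,c,d$. In particular, if $g=0$, there is at most one coexistence state, and it is stationary.
\end{theorem}

\begin{proof}
Regard the two states as one function $(u,v)$ whose time variable ranges over the disjoint union of two circles, and let $\mathbb M$ be the mean over that union. Put
\[
(U,V):=e^{-G}(u,v),\qquad W:=au-\iota bv,\qquad \rho:=e^{\max G}-1.
\]
Then $\p_tU+(\mc L_1-\l)U=-WU$. For $|p|>1$, set
\[
U_p:=(\mathbb M[U^p])^{1/p},\qquad w:=U/U_p,\qquad W_p:=\mathbb M[w^pW].
\]
Test the equation with $\xi w^{p-1}$, where $\xi(x)$ is Lipschitz and $0\le\xi\le C\varphi_1$, and apply $\mathbb M$. The time derivative disappears by periodicity. Since $\nabla U_p=\mathbb M[w^{p-1}\nabla U]$ and $\mathbb M[w^{p-1}\nabla w]=0$, we obtain
\[
\mathfrak a(U_p,\xi)+(p-1)\int_\O\xi\, U_p\,\mathbb M\big[w^{p-2}\langle A_1\nabla w,\nabla w\rangle\big]=-\int_\O\xi\,U_pW_p.
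\]
Let $p>1$ and $D_p:=U_p-U_{-p}\ge0$. Use this identity for $\pm p$ with $\xi=D_p^2/U_{\pm p}$, and subtract. The function $h(s)=(s-1)^2/s$ increases for $s\ge1$. Hence \eqref{2.1}, with $X=U_p$ and $Y=U_{-p}$, gives
\[
\int_\O D_p^2\,(W_p-W_{-p})\le0.
\]
Let $D_U(x)$ and $D_V(x)$ be the oscillations of $U(x,\cdot)$ and $V(x,\cdot)$. As $p\to\infty$, we have $D_p\to D_U$ and
\[
\liminf\,(W_p-W_{-p})\ge aD_U-bD_V-2\rho(a\bar u+b\bar v)
\]
pointwise, and all these functions are uniformly bounded. By Fatou's lemma and H\"older's inequality,
\[
a\|D_U\|_3\le b\|D_V\|_3+2\rho\|a\bar u+b\bar v\|_3.
\]
In the same way, $d\|D_V\|_3\le c\|D_U\|_3+2\rho\|c\bar u+d\bar v\|_3$. The result follows from \eqref{1.2}, because $\bar u-\underline u\le D_U+\rho\bar u$ and $\bar v-\underline v\le D_V+\rho\bar v$.
\end{proof}

\section{A finite-dimensional reduction}\label{s3}

\noindent This section shows that the choice of $\l$ and $\mu$ can make \eqref{1.1} imitate a system of patches. Reductions through weakly connected regions are classical; see J. K. Hale and J. Vegas \cite{HV} and Y. Colin de Verdi\`ere \cite{CdV}. In the version needed here the two species have different, overlapping patches.

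Assume that $0\in\O$, and put $b_0:=b(0)/d(0)$ and $c_0:=c(0)/a(0)$. A \emph{family of profiles} is a finite sequence of nonzero, nonnegative functions in $L^\infty(0,\infty)$ supported in bounded intervals that have disjoint interiors and are ordered from left to right. Take two such families, $\phi_1,\dots,\phi_I$ and $\psi_1,\dots,\psi_J$, and write
\[
w_i:=\int\phi_i^2,\qquad [f]_\phi:=\int\phi^2f\Big/\int\phi^2.
\]
A \emph{patch system} is a system in $\R_+^{I+J}$, where $\R_+=[0,\infty)$, of the form
\begin{equation}\label{3.1}
\begin{split}
U_i'&=U_i\Big(\l_i+g-[\phi_i]_{\phi_i}U_i+\iota b_0\sum_j[\psi_j]_{\phi_i}V_j\Big)+\frac{\kappa_iU_{i-1}+\kappa_{i+1}U_{i+1}}{w_i},\\
V_j'&=V_j\Big(\mu_j+g-[\psi_j]_{\psi_j}V_j+\iota c_0\sum_i[\phi_i]_{\psi_j}U_i\Big),
\end{split}
\end{equation}
with constants $\l_i,\mu_j\in\R$ and $\kappa_i\ge0$, where $\kappa_1=\kappa_{I+1}=0$.

A \emph{box} is a product of nondegenerate compact subintervals of $\R_+$. A \emph{$k$-cycle of boxes} of a map consists of disjoint boxes $\mc Q_i$, $i\in\mathbb Z/k\mathbb Z$, such that the map is defined on $\mc Q_i$ and sends it into the interior of $\mc Q_{i+1}$. Interiors are always relative to the nonnegative orthant. For a periodic system, the map in question is the Poincar\'e map from time $0$ to time $T$.

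The following consequence of Gronwall's lemma will be used several times.
\begin{itemize}
\item[(P)] Consider a quadratic differential system whose coefficients have norm at most $M$ in $L^1(0,T)$, and a solution bounded by $M$. A sufficiently small change of size $\eta$ in the initial value and in the coefficients, measured in $L^1$, changes the solution by at most $C(M)\eta$.
\end{itemize}
In particular, cycles of boxes persist under small changes of the coefficients.

\begin{theorem}\label{th3.1}
Suppose that a patch system has $n$ cycles of boxes, of lengths $k_1,\dots,k_n$. Assume that all their boxes are pairwise disjoint and avoid $\{U=0\}\cup\{V=0\}$. Then there are $\l,\mu\in\mc C^\infty(\bar\O)$ for which \eqref{1.1} has $n$ linearly stable coexistence states, of orders $k_1,\dots,k_n$, lying on different orbits of the Poincar\'e map.
\end{theorem}

The first step is to lift the boxes.

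\begin{lemma}\label{le3.2}
Under these assumptions, one can associate with each box $\mc Q$ a nonempty closed convex set $\mc U(\mc Q)\subset L^2(\O)^2$, bounded in $L^\infty$ and consisting of pairs of nonzero nonnegative functions, with the following properties. These sets are pairwise disjoint. For all $(\l,\mu)$ in some ball of $\mc C(\bar\O)^2$, the Poincar\'e map of \eqref{1.1} sends $\mc U(\mc Q)$ continuously and compactly into $\mc U(\mc Q^+)$, where $\mc Q^+$ is the successor of $\mc Q$.
\end{lemma}

\begin{proof}
Approximating the profiles in $L^3$ and using (P), we may assume that they belong to $\mc C_c^\infty(0,\infty)$, that each is positive exactly on an interval, and that those in one family have disjoint supports. Choose $M$ so that all components of the solutions of \eqref{3.1} starting in the boxes are at most $M-1$ on $[0,T]$.

\smallskip\noindent\emph{Step 1: The growth rates.}
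Let $\varrho(y):=|y|^N$ if $N\ge2$, and $\varrho(y):=y$ if $N=1$. For $f\in\mc C_c(0,\infty)$, extended by zero, and a bounded interval $D\subset(0,\infty)$, put
\[
f^\e(x):=f(\varrho(x/\e)),\qquad D^\e:=\{x:\varrho(x/\e)\in D\}.
\]
The set $D^\e$ is connected, has measure $c_N\e^N|D|$, and lies in $\O$ for small $\e$.

Choose a nondegenerate compact interval $D_i\subset\{\phi_i>0\}$ for each $i$. Let $D_0$ and $D_{I+1}$ be points of $(0,\infty)$ to the left and to the right of all the supports. For $1\le i\le I+1$, let $O_i$ be the open interval between $D_{i-1}$ and $D_i$, and let $\chi_i\ge0$ be smooth and positive exactly on $O_i$. Normalize $\varphi_1(0)=1/a(0)$ and define
\[
\Phi:=\varphi_1\Big(\e^{N+1}+\sum_i\phi_i^\e+\sum_is_i\chi_i^\e\Big),\quad
d\nu:=\frac{\Phi^2\,dx}{c_N\e^N\varphi_1(0)^2},\quad
\mc E(f,h):=\int\langle A_1\nabla f,\nabla h\rangle\,d\nu,
\]
where $s_i\in[0,1]$ are to be chosen. The mass $\nu(\O)$ stays bounded as $\e\to0$.

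Let $\eta_i$ solve $\mathrm{div}(\Phi^2A_1\nabla\eta_i)=0$ in $O_i^\e$, with value $0$ on the side of $D_{i-1}^\e$ and $1$ on the side of $D_i^\e$. Its energy in $O_i^\e$, denoted by $\kappa_i^\e:=\mc E(\eta_i,\eta_i)$, depends continuously on $s_i$ and not on the other $s_l$. A trial function that varies only where all $\phi_l$ vanish gives
\[
\kappa_i^\e\le C\e^{-2}(s_i+\e^{N+1})^2.
\]
For $2\le i\le I$, we have $\Phi\ge s_i/C$ on $O_i^\e$, and hence $\kappa_i^\e\ge\e^{-2}s_i^2/C$. If $\kappa_i>0$, we can therefore choose $s_i=O(\e)$ with $\kappa_i^\e=\kappa_i$. If $\kappa_i=0$, we take $s_i=0$, and then $\kappa_i^\e\to0$.

Let $\zeta_i$ equal $\eta_i$ on $O_i^\e$, $1$ on $D_i^\e$, $1-\eta_{i+1}$ on $O_{i+1}^\e$, and $0$ elsewhere. These functions are nonnegative, have bounded energy, and satisfy $\sum\zeta_i\le1$. By Poincar\'e's inequality in the variable $y=x/\e$,
\begin{equation}\label{3.2}
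\zeta_i\to\delta_{il}\quad\hbox{in measure on }\{y:\phi_l(\varrho(y))>0\}.
\end{equation}

Construct $\Psi$ from the $\psi_j$ in the same way, with $\varphi_2(0)=1/d(0)$ and all $s_j=0$. Fix a constant $C_*\ge2+\|g\|_\infty+2M\|b\Psi+c\Phi\|_\infty$, independent of $\e$. Choose continuous functions $f_i$ supported in $D_i$ with
\[
[f_i]_{\phi_i}=\l_i+C_*+(\kappa_i+\kappa_{i+1})/w_i,
\]
and set
\[
\l^\e:=\frac{\mc L_1\Phi}{\Phi}-C_*+\sum_if_i^\e.
\]
This function belongs to $\mc C(\bar\O)$, since $\Phi/\varphi_1$ is smooth, positive, and constant near $\p\O$. Define $\mu^\e$ analogously. From now on, $\l$ and $\mu$ are any continuous functions within distance $\e$ of $\l^\e$ and $\mu^\e$.

Write $u=\Phi P$ and $v=\Psi Q$. Define the coordinates
\[
U_i:=w_i^{-1}\int\zeta_iP\,d\nu,
\]
and define $V_j$ analogously. Let $\mc U(\mc Q)$ consist of the pairs $(u,v)$ with $0\le P,Q\le M$ and $(U,V)\in\mc Q$. By \eqref{3.2}, the function $P=\sum U_i^0\zeta_i$ has coordinates $U^0+o(1)$, so $\mc U(\mc Q)$ is nonempty for small $\e$. Only the assertions about the Poincar\'e map remain to be proved.

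\smallskip\noindent\emph{Step 2: The equations for the coordinates.}
Start a solution in $\mc U(\mc Q)$, and let $[0,T_\e]\subset[0,T]$ be the largest interval on which $P,Q\le2M$. All estimates below are uniform in the initial datum, in $\l,\mu$, and in time. We have
\begin{equation}\label{3.3}
\p_tP=\Phi^{-2}\mathrm{div}(\Phi^2A_1\nabla P)+FP,\qquad
F:=\l-\frac{\mc L_1\Phi}{\Phi}+g-a\Phi P+\iota b\Psi Q.
\end{equation}
On $[0,T_\e]$ we have $|F|\le C$, so $P\le Me^{Ct}$, and likewise for $Q$. In particular, $T_\e$ is bounded away from zero.

The self-adjoint operator $\mc H:=\mc L_1-\mc L_1\Phi/\Phi$, subject to $\mc B_1$, has principal eigenvalue zero. Thus $\|\mc H^{1/2}e^{-t\mc H}\|\le t^{-1/2}$ in $L^2(\O)$. Duhamel's formula for $\p_tu+\mc Hu=Fu$, together with \eqref{2.1} for $h(s)=s$, yields $\mc E(P(t),P(t))\le C/t$. Consequently,
\[
\int\phi_i(\varrho(y))^2\,|\nabla_yP|^2\,dy\le C\e\qquad\hbox{for }\e\le t\le T_\e.
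\]
In the variables $(y,t/\e^2)$, equation \eqref{3.3} is uniformly parabolic on compact subsets of $\{\phi_i\circ\varrho>0\}$. The interior H\"older estimate \cite[Ch. III, Th. 10.1]{LSU} and Poincar\'e's inequality show that the oscillation of $P(\cdot,t)$ on each such subset tends to zero. As $P$ is bounded, \eqref{3.2} identifies its value there. For every compact interval $D\subset\{\phi_i>0\}$,
\begin{equation}\label{3.4}
\sup_{D^\e}|P(\cdot,t)-U_i(t)|=o(1),\qquad \e\le t\le T_\e.
\end{equation}
The corresponding statement holds for $Q$ and $V_j$.

Testing \eqref{3.3} with $\zeta_i$ gives
\[
w_iU_i'=-\mc E(\zeta_i,P)+\int\zeta_iFP\,d\nu.
\]
The conormal flux of $\eta_i$ has constant sign on each of the two components of $\p O_i^\e$, with total mass $\kappa_i^\e$. By Green's formula, the contribution of $O_i^\e$ to $\mc E(\zeta_i,P)$ is therefore $\kappa_i^\e$ times the difference of two averages of $P$, one over each component. The same holds for $O_{i+1}^\e$. Hence $U_i'$ is bounded. For $t\ge\e$, \eqref{3.2} and \eqref{3.4} give
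\begin{align*}
-\mc E(\zeta_i,P)&=\kappa_i(U_{i-1}-U_i)+\kappa_{i+1}(U_{i+1}-U_i)+o(1),\\
\int\zeta_iFP\,d\nu&=w_iU_i\Big([f_i]_{\phi_i}-C_*+g-[\phi_i]_{\phi_i}U_i+\iota b_0\sum_j[\psi_j]_{\phi_i}V_j\Big)+o(1).
\end{align*}
The computation for $V_j$ is the same. Thus $(U,V)$ solves \eqref{3.1} up to an error that tends to zero in $L^1(0,T_\e)$. By (P), it differs by $o(1)$ from the solution of \eqref{3.1} with the same initial value.

\smallskip\noindent\emph{Step 3: The uniform bound.}
By \eqref{3.4} and the choice of $M$, we have $P\le M-\frac12$ on $\bigcup D_i^\e$ for $\e\le t\le T_\e$. Outside this set, $F\le-1$, by the choice of $C_*$. The function
\[
\omega(t):=\max\{M-\tfrac12,\;Me^{C\e}e^{-(t-\e)}\}
\]
satisfies $\omega'\ge-\omega$. Comparing $u$ with $\omega\Phi$ in $\O\setminus\bigcup D_i^\e$ gives $P\le\omega(t)$ on $[\e,T_\e]$. The same bound holds for $Q$. For small $\e$, it follows that $T_\e=T$ and that $P,Q\le M$ at time $T$. By Step 2, $(U(T),V(T))\in\mc Q^+$. Continuity and compactness in $L^2$ follow from the uniform bound and parabolic smoothing.
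\end{proof}

\subsection*{Proof of Theorem \ref{th3.1}:}
Choose smooth $\l,\mu$ and $s_*>0$ such that Lemma \ref{le3.2} applies to $(\l+s,\mu)$ for $0\le s\le s_*$. Fix one of the cycles, of length $k$. Let $\mc F_s$ be the $k$-th iterate of the Poincar\'e map on $\mc U(\mc Q_0)$. By Schauder's theorem, $\mc F_0$ has a fixed point $z_0$.

Order the pairs $(u,v)$ by the componentwise order of $(u,\iota v)$. By the comparison principle, $\mc F_s(z)$ is nondecreasing in both $z$ and $s$. Hence the iterates $\mc F_s^j(z_0)$ increase to a fixed point $z_s=(u_s,v_s)\in\mc U(\mc Q_0)$, which is nondecreasing in $s$. It generates a coexistence state $(u,v)$. Its order is $k$, because the sets $\mc U(\mc Q_i)$ are disjoint.

We claim that this state is linearly stable whenever the monotone function $s\mapsto\int_\O(u_s+\iota v_s)$ is differentiable at $s$. This use of monotonicity is in the spirit of M. Struwe \cite{St}. At such an $s$, the nonnegative quotients
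\[
\omega_h:=h^{-1}\big(u_{s+h}-u_s,\ \iota(v_{s+h}-v_s)\big),\qquad h\downarrow0,
\]
are bounded in $L^1$. They are initial values of $kT$-periodic solutions of linear parabolic systems with uniformly bounded coefficients and forcing terms. By smoothing, $\omega_h/(1+\|\omega_h\|_2)$ is precompact in $L^2$. The $L^1$ bound then forces $\|\omega_h\|_2$ to be bounded. A subsequence therefore converges to some $\omega\ge0$, the initial value of a periodic solution of
\begin{align*}
\p_t\omega_1+\mc L_1\omega_1&=(\l+s+g-2au+\iota bv)\omega_1+bu\,\omega_2+u,\\
\p_t\omega_2+\mc L_2\omega_2&=(\mu+g-2dv+\iota cu)\omega_2+cv\,\omega_1.
\end{align*}
Thus $\omega=\mc M\omega+f$. Here $\mc M$ is the period map of the homogeneous system, which is compact, positive, and conjugate to that of the linearization. Both components of $f$ are positive in $\O$, by the strong maximum principle.

If $r:=\mathrm{spr}\,\mc M>0$, the Krein--Rutman theorem provides a nonzero $\omega^*\ge0$ with $\mc M^*\omega^*=r\omega^*$. Then
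\[
(1-r)\langle\omega^*,\omega\rangle=\langle\omega^*,f\rangle>0,
\]
so $r<1$. This proves the claim. Almost every $s$ is suitable for all $n$ cycles at once. \hfill$\Box$

\section{Multiplicity of stable coexistence states in competitive and symbiotic systems}\label{s4}

\noindent The main result of the paper is the following.

\begin{theorem}\label{th4.1}
Let $\O$, $\mc L_j$, $\mc B_j$, $a$, $b$, $c$, $d$ and $\iota$ be arbitrary as in Section 1, and let $g\ne0$ have minimal period $T$. For all positive integers $k_1,\dots,k_n$, not necessarily different, there exist $\l,\mu\in\mc C^\infty(\bar\O)$ such that \eqref{1.1} has $n$ linearly stable coexistence states with minimal periods $k_1T,\dots,k_nT$. No two of them are time translates of each other.
\end{theorem}

Combining it with Theorem \ref{th2.1} determines exactly when the uniqueness theorems of \cite{HN,FRLG} extend to \eqref{1.1}.

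\begin{corollary}\label{co4.2}
Let $a,b,c,d$ be constants with $bc<ad$. Then \eqref{1.1} has at most one $T$-periodic coexistence state for every choice of $\l$ and $\mu$ if, and only if, $g=0$.
\end{corollary}

The idea of the proof is as follows. A population in a large patch can control one in a small patch without being affected by it. In a static habitat such influences cannot form a strong feedback loop, because the loop must return from a small patch to a large one. But a large population that crashes and recovers every year is determined by the few immigrants that arrive during the crash, and these can come from a small patch. We produce the crashes by amplifying $g$, and we insert a delay of $k$ periods in the resulting loop.

\subsection{Two clocks generated by the seasons}

\noindent For each integer $i\ge1$, put
\[
h_i(t):=\log\Big(i\int_0^\infty e^{-is+G(t-s)}ds\Big),\qquad \theta_i:=i\,e^{G-h_i}.
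\]
Then $h_i'=\theta_i-i$, and $\theta_i$ is the positive $T$-periodic solution of
\begin{equation}\label{4.1}
\theta'=\theta\,(i+g-\theta).
\end{equation}
Clearly $0\le h_i\le\max G$. Evaluating \eqref{4.1} at the extrema of $\theta_i$ gives $|h_i'|\le\|g\|_\infty$.

\begin{lemma}\label{le4.3}
There are $T$-periodic functions $H,K\in\mc C^1(\R)$, with range $[-1,1]$, such that:
\begin{itemize}
\item[{\rm(i)}] $H'$ and $\iota K'$ are uniform limits of finite sums $\sum\xi_i(\theta_i-i)$ with $\xi_i\ge0$.
\item[{\rm(ii)}] The equations $H(t_1)=1$, $H(t_2)=-1$, $K(t_3)=-1$ and $K(t_4)=1$ have unique solutions modulo $T$. After a translation of time,
\[
0<t_1<t_2<T,\qquad t_1<t_3<t_4<T.
\]
\end{itemize}
\end{lemma}

\begin{proof}
A bounded continuous function on $(0,\infty)$ that is orthogonal to all $e^{-is}$, $i\ge1$, vanishes; this follows from the Weierstrass theorem in the variable $e^{-s}$. There are two consequences. First, if $h_i(t)=h_i(t')$ for all $i$, then $t-t'$ is a period of $G$. So the $h_i$ separate the points of $\R/T\mathbb Z$. Second, the $h_i'$ have no common zero $t$, for otherwise $e^{h_i(t)}=e^{G(t)}$ for all $i$, and $G$ would be constant.

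Give $[0,1]^{\mathbb N}$ the product Lebesgue measure, and set $H_\xi:=\sum2^{-i}\xi_ih_i$. The function $\xi\mapsto\max H_\xi$ is continuous and convex. By Fubini's theorem, all its partial derivatives exist for almost every $\xi$. If $t$ maximizes $H_\xi$, the $i$-th of these derivatives must equal $2^{-i}h_i(t)$. Hence the maximizer is unique modulo $T$. The same argument applies to the minimizer.

Fix such a $\xi$, with maximizer $t_*$. For almost every $\tilde\xi$, the function $H_{\tilde\xi}$ has unique extremal points and satisfies $H_{\tilde\xi}'(t_*)\ne0$. Take such a $\tilde\xi$ close to $\xi$. The two maximizers are then different but arbitrarily close, while both minimizers stay away from them. Call the two functions $H_a$ and $H_b$, so that the maximum of $H_a$ slightly precedes that of $H_b$.

For $\iota=-1$, take $(H,K)=(H_a,-H_b)$. For $\iota=1$, take $(H,K)=(H_b,H_a)$. In both cases $t_1,t_3,t_4$ occur in this cyclic order. Normalize the ranges by increasing affine maps, and place the origin of time just before $t_1$.
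\end{proof}

\subsection{A map with a delay of $k$ periods}

\noindent Fix $k\ge1$, and let $q,\bar q\in(0,1)$ and $\gamma:=q^{-1/2}$. For $y=(y_0,\dots,y_{2k})\in\R_+^{2k+1}$, write
\[
s_0:=\log(1+y_0),\qquad s_i:=y_{2i}/\bar q\quad(1\le i<k),\qquad S:=s_{k-1}+y_{2k-1}+y_{2k}.
\]
Define a map $y\mapsto y^+$ by
\begin{equation}\label{4.2}
\begin{aligned}
y_0^+&=q\,\frac{y_0}{1+y_0}\,(1+S)^\gamma,\qquad&
y_{2i+1}^+&=\bar q\,(y_{2i+1}+s_i)\quad(0\le i<k),\\
y_{2k}^+&=\bar q\,\frac S{1+S},&
s_i^+&=s_{i-1}+y_{2i-1}+\bar q\,s_i\quad(1\le i<k).
\end{aligned}
\end{equation}
Essentially, a large value passes from $s_0$ to $s_1$, and so on up to $s_{k-1}$, where it makes $s_0$ large again.

\begin{lemma}\label{le4.4}
For suitable $q$ and $\bar q$, the map \eqref{4.2} has a $k$-cycle of boxes contained in $\{y_0>0\}$, and a $1$-cycle disjoint from it.
\end{lemma}

\begin{proof}
Choose $q$ so small that
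\[
2kq<1,\qquad e^{2(k+1)\sqrt q}<2,\qquad (q/3)^k\,2^\gamma>e^2.
\]
Then choose $L>2$ with $\log(1+(1+L+k)^\gamma)<L$, and $\bar q$ with $\bar q(L+k)<q$. Call $s_l$ \emph{low} if it lies in $[0,2(l+1)q]$, and \emph{high} if it lies in $[2-l/k,L+l]$. These intervals are disjoint.

In all the boxes we require $y_j\in[0,q]$ for odd $j$ and for $j=2k$. In $\mc Q_i$, $0\le i<k$, we require in addition that $s_i$ be high, that every other $s_l$ be low, and that $y_0\ge(q/3)^i$. In $\mc Q_*$ we require every $s_l$ to be low.

On all these boxes, $y_j^+<q$ for odd $j$ and for $j=2k$. Moreover, $0\le s_l^+-s_{l-1}<2q$ for $l\ge1$. So $s_l^+$ lies in the interior of its low or high interval according as $s_{l-1}$ is low or high.

If $s_{k-1}$ is low, then $S\le2(k+1)q$ and $(1+S)^\gamma<2$, whence $s_0^+\le y_0^+<2q$. On $\mc Q_i$ we have
\[
y_0^+\ge\frac q2\Big(\frac q3\Big)^i(1+S)^\gamma>\Big(\frac q3\Big)^{i+1}(1+S)^\gamma.
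\]
On $\mc Q_{k-1}$ we also have $1\le S\le L+k$, and therefore $2<s_0^+<L$. Thus the $\mc Q_i$ form a $k$-cycle and $\mc Q_*$ is a $1$-cycle.
\end{proof}

\subsection{A chain of patches that approximates the map}

\noindent Fix these $q$ and $\bar q$. Define $\Lambda_j$ by $e^{-\Lambda_0T}=q$ and $e^{-\Lambda_jT}=\bar q$ for $j\ge1$. Consider
\begin{equation}\label{4.3}
X_j'=X_j\Big(\Theta_j'(t)-\Lambda_j+\sum_{l=0}^{2k}E_{jl}X_l\Big)+\frac{\kappa_jX_{j-1}+\kappa_{j+1}X_{j+1}}{w_j},\qquad0\le j\le2k,
\end{equation}
where $\kappa_0=\kappa_{2k+1}=0$. The constants $E_{jl}$ and $w_j>0$ and the $T$-periodic functions $\Theta_j\in\mc C^1(\R)$ depend on a parameter $\s$.

\begin{proposition}\label{pr4.5}
Assume that, as $\s\to\infty$, we have $\log w_j=O(\s)$, $E_{jj}\to-1$ and $E_{0,2k}\to\gamma$, while all other $E_{jl}$ tend to zero. Assume also that, uniformly in $t$,
\begin{align*}
\Theta_0&=\s^2H+O(1),& \Theta_j&=G\quad\hbox{for odd }j,\\
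\Theta_{2k}&=\s^3K+O(\s),& \Theta_j&=\s H+O(1)\quad\hbox{for even }j,\ 0<j<2k.
\end{align*}
Then, for large $\s$, there are $\kappa_1,\dots,\kappa_{2k}>0$ for which \eqref{4.3} has a $k$-cycle of boxes contained in $\{X_0>0\}$, and a $1$-cycle disjoint from it.
\end{proposition}

\begin{proof}
All integrals in this proof are over $[0,T]$. Put
\[
X_j=\alpha_jy_j,\qquad \alpha_j(t):=n_je^{\Theta_j(t)-\Lambda_jt}.
\]
Take $n_j:=e^{-(j+1)\s^2}$ for $0<j<2k$, so that $\int\alpha_j\to0$ for these $j$. Determine $n_0$ and $n_{2k}$ by $\int\alpha_0=\int\alpha_{2k}=1$. Since $\max H=\max K=1$,
\[
n_0=e^{-\s^2+o(\s^2)},\qquad n_{2k}=e^{-\s^3+o(\s^3)}.
\]
The system becomes
\begin{equation}\label{4.4}
y_j'=y_j\sum_lE_{jl}\alpha_ly_l+\omega_jy_{j-1}+\tilde\omega_{j+1}y_{j+1},\qquad
\omega_j:=\frac{\kappa_j\alpha_{j-1}}{w_j\alpha_j},\quad
\tilde\omega_j:=\frac{\kappa_j\alpha_j}{w_{j-1}\alpha_{j-1}},
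\end{equation}
with $\omega_0=\tilde\omega_{2k+1}=0$. In the coordinates $X_j/\alpha_j(0)$, the Poincar\'e map of \eqref{4.3} is $y(0)\mapsto(e^{-\Lambda_jT}y_j(T))_j$.

Choose $\kappa_j$ so that $\int\omega_j=1/\bar q$ for odd $j\ge3$, and $\int\omega_j=1$ for the other $j\ge1$. Then
\[
\int\tilde\omega_j=\frac{w_j}{w_{j-1}}\cdot\frac{\int\alpha_j/\alpha_{j-1}}{\int\alpha_{j-1}/\alpha_j}\cdot\int\omega_j.
\]
The ranges of $H$ and $K$ are symmetric about zero. Hence the middle quotient is
\[
(n_j/n_{j-1})^2e^{o(\s^2)}=e^{-2\s^2+o(\s^2)}\quad\hbox{for }j<2k,
\]
and it is $e^{-2\s^3+o(\s^3)}$ for $j=2k$. Therefore $\int\tilde\omega_j\to0$ for every $j$. This is the decisive point: the exchange in \eqref{4.3} is symmetric, but in the limit it acts in one direction only.

The remaining coefficients concentrate at single times, in the sense that their integrals outside any neighborhood of that time tend to zero. By Lemma \ref{le4.3}(ii), these times are $t_1$ for $\alpha_0$ and for $\omega_j$ with $j$ odd, $t_2$ for $\omega_j$ with $j<2k$ even, $t_3$ for $\omega_{2k}$, and $t_4$ for $\alpha_{2k}$. Moreover, $\omega_1$ is a constant multiple of $\alpha_0e^{-G+\Lambda_1t}$ and has integral one. So $\|\omega_1-\alpha_0\|_{L^1}\to0$.

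Take small fixed neighborhoods of the $t_i$. Up to terms whose coefficients tend to zero in $L^1$, the right hand side of \eqref{4.4} vanishes outside them, and inside them the nontrivial equations are
\[
\begin{array}{ll}
\hbox{near }t_1:& y_0'=-\alpha_0y_0^2,\quad y_1'=\alpha_0y_0,\quad y_{2i+1}'=\omega_{2i+1}y_{2i}\quad(1\le i<k);\\[3pt]
\hbox{near }t_2:& y_{2i}'=\omega_{2i}y_{2i-1}\quad(1\le i<k);\\[3pt]
\hbox{near }t_3:& y_{2k}'=\omega_{2k}y_{2k-1};\\[3pt]
\hbox{near }t_4:& y_{2k}'=-\alpha_{2k}y_{2k}^2,\quad y_0'=\gamma\alpha_{2k}y_{2k}y_0.
\end{array}
\]
The second group shares no variable with the last two, so the position of $t_2$ relative to $t_3$ and $t_4$ is immaterial, even if it coincides with one of them.

Each group can be integrated explicitly, and its solutions are uniformly bounded for bounded nonnegative data. In the limit, the first replaces $y_0$ by $y_0/(1+y_0)$ and adds $s_i$ to $y_{2i+1}$ for $0\le i<k$. The second adds the new $y_{2i-1}$ to $y_{2i}$. The third makes $y_{2k}$ equal to $S$. The fourth replaces this value by $S/(1+S)$ and multiplies $y_0$ by $(1+S)^\gamma$.

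Multiplying by $e^{-\Lambda_jT}$ gives exactly \eqref{4.2}. By (P), the Poincar\'e map converges to \eqref{4.2} uniformly on compact subsets of the orthant. Lemma \ref{le4.4} completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{th4.1}:}

\noindent\emph{Step 1: The profiles.}
Fix $k$ and the constants $q,\bar q,\gamma$ above, and put $\ell:=2\gamma/(b_0c_0)$. Let $p$ be a positive integer and let $\s,R>0$. Place consecutive intervals on $(0,\infty)$ in the order
\[
\mathsf A_1,\mathsf B_1,\dots,\mathsf A_p,\mathsf B_p,\quad \mathsf C_0,\dots,\mathsf C_{2k-1},\quad\mathsf D,\quad\mathsf E_1,\mathsf F_1,\dots,\mathsf E_p,\mathsf F_p,
\]
with lengths
\[
|\mathsf A_i|=|\mathsf F_i|=R,\quad|\mathsf B_i|=\frac1{2p\s},\quad|\mathsf C_j|=\frac1{\s^2},\quad|\mathsf D|=\frac1{2\s},\quad|\mathsf E_i|=\frac1p.
\]
Given $\hat\xi_i,\hat\eta_i\ge0$, take as profiles for $u$
\[
\hat\phi_i:=\one_{\mathsf A_i}+\hat\xi_i\one_{\mathsf B_i},\qquad
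\phi_j:=\one_{\mathsf C_j}\quad(0\le j<2k),\qquad
\phi_{2k}:=\ell\,\one_{\mathsf D}+\sum_{i=1}^p\one_{\mathsf E_i},
\]
and as profiles for $v$
\[
\psi:=\sum_{i=1}^p\one_{\mathsf B_i}+\one_{\mathsf C_0}+\frac1\s\sum_{i=1}^{k-1}\one_{\mathsf C_{2i}}+\one_{\mathsf D},\qquad
\hat\psi_i:=\hat\eta_i\one_{\mathsf E_i}+\one_{\mathsf F_i}.
\]
Both are families in the sense of Section \ref{s3}. Denote the corresponding unknowns by $\hat U_i$, $X_j$, $V$ and $\hat V_i$. We allow exchange only between $X_{j-1}$ and $X_j$, with coefficient $\kappa_j$.

Put
\[
w_j:=\int\phi_j^2,\quad a_j:=[\phi_j]_{\phi_j},\quad a_*:=[\psi]_\psi,\quad
\tau_j:=\frac{b_0}{a_*}[\psi]_{\phi_j},\quad e_j:=c_0[\phi_j]_\psi.
\]
These numbers do not depend on $p$, $R$, $\hat\xi_i$ or $\hat\eta_i$. Direct computation shows that, as $\s\to\infty$,
\begin{equation}\label{4.5}
\begin{gathered}
\log w_j=O(\log\s),\qquad a_j,a_*\to1,\qquad \tau_0\to b_0,\qquad\tau_{2k}=O(1/\s),\\
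\tau_j=0\quad(j\hbox{ odd}),\qquad\tau_j=\tau_0/\s\quad(j\hbox{ even},\ 0<j<2k),\\
e_{2k}\to c_0\ell/2=\gamma/b_0,\qquad e_j\to0\quad(j<2k).
\end{gathered}
\end{equation}
The numbers $\xi_i:=c_0[\hat\phi_i]_\psi$ and $\eta_i:=b_0[\hat\psi_i]_{\phi_{2k}}$ do not depend on $R$. They can be given arbitrary nonnegative values by the choice of $\hat\xi_i$ and $\hat\eta_i$.

The length $R$ enters only the equations for $\hat U_i$ and $\hat V_i$. Give both the growth constant $i$. As $R\to\infty$ with all other parameters fixed, the coefficients of these equations converge to those of \eqref{4.1}. By (P), it suffices to find the cycles of boxes when $\hat U_i$ and $\hat V_i$ solve \eqref{4.1} exactly.

Write $a_*V=r+z$, where $r>0$ is a further parameter. The growth constants of $V$ and $X_j$ are free, and we choose them so that the remaining equations of \eqref{3.1} read
\begin{equation}\label{4.6}
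\begin{split}
z'&=(r+z)(Z-z),\qquad Z:=g+\iota\sum_i\xi_i(\hat U_i-i)+\iota\sum_le_lX_l,\\
X_j'&=X_j\Big(g-\Lambda_j-a_jX_j+\iota\tau_jz+\iota\,\delta_{j,2k}\sum_i\eta_i(\hat V_i-i)\Big)+\frac{\kappa_jX_{j-1}+\kappa_{j+1}X_{j+1}}{w_j}.
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 2: The choice of the parameters.}
In the equations for $X$, replace $z$ by $Z$. Then replace $\sum\xi_i(\hat U_i-i)$ by $\s^2H'/\tau_0$, and $\sum\eta_i(\hat V_i-i)$ by $\iota\s^3K'$. Since $\iota^2=1$, the result is \eqref{4.3}, with
\[
\Theta_j=(1+\iota\tau_j)G+\s^2\frac{\tau_j}{\tau_0}H+\delta_{j,2k}\,\s^3K,\qquad E_{jl}=\tau_je_l-a_j\delta_{jl}.
\]
By \eqref{4.5}, Proposition \ref{pr4.5} applies. Fix $\s$, the $\kappa_j$, and the two cycles of boxes that it provides. We now undo the replacements.

By Lemma \ref{le4.3}(i), we can choose $p$ and $\xi_i,\eta_i\ge0$ so that $\sum\xi_i(\theta_i-i)$ and $\sum\eta_i(\theta_i-i)$ are uniformly as close as needed to $\s^2H'/\tau_0$ and $\iota\s^3K'$. Let $\hat U_i$ and $\hat V_i$ start in a small compact interval around $\theta_i(0)$. The Poincar\'e map of \eqref{4.1} sends this interval into its interior, since it is an increasing affine contraction in the variable $1/\theta$. By (P), the products of the boxes with these intervals form cycles for the system in which only the replacement $z=Z$ is made.

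Let $|X|\le C-1$ on $[0,T]$ along the solutions of that system starting in the boxes. Choose $Z_0$ such that $|Z|\le Z_0-1$ whenever $|X|\le C$. Consider \eqref{4.6} with $r>Z_0$ and $|z(0)|\le Z_0$. As long as $|X|\le C$, we have $|z|\le Z_0$, so $X'$ is bounded and $Z$ has a modulus of continuity independent of $r$. By variation of constants,
\[
z(t)=z(0)e^{-\int_0^t(r+z)}+\int_0^t(r+z(s))\,e^{-\int_s^t(r+z)}Z(s)\,ds.
\]
Hence $z-Z\to0$ as $r\to\infty$, boundedly, and uniformly away from $t=0$. By (P), for large $r$ the bound $|X|<C$ holds up to time $T$, the value $X(T)$ lies in the interior of the required box, and $|z(T)|<Z_0$. Fix such an $r$, and then a sufficiently large $R$.

We have obtained a patch system with a $k$-cycle of boxes on which $X_0>0$ and $V>0$, and with a $1$-cycle disjoint from it.

\smallskip\noindent\emph{Step 3: Conclusion.}
Carry out the construction for $k=k_1,\dots,k_n$, with the same $H$ and $K$, on disjoint parts of $(0,\infty)$. The union is a patch system made of $n$ uncoupled subsystems. For each $i$, take the product of the $k_i$-cycle of the $i$-th subsystem with the additional $1$-cycles of all the others. These $n$ cycles satisfy the assumptions of Theorem \ref{th3.1}, which gives linearly stable coexistence states of orders $k_1,\dots,k_n$ on different orbits of the Poincar\'e map.

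A coexistence state determines $g$ through the first equation of \eqref{1.1}. Hence any time translation that carries one such state to itself, or to another, is a multiple of $T$. The minimal periods are therefore $k_iT$, and no two of the states are translates. \hfill$\Box$

\section{Competitors sharing the same resource}\label{s5}

\noindent In Theorem \ref{th4.1} the two species have different growth rates. When the dependence on $x$ and $t$ is not required to be additive, a difference in their diffusion rates is enough.

\begin{theorem}\label{th5.1}
Let $b,c,d_1,d_2,T$ be positive constants with $d_1\ne d_2$. For all positive integers $k_1,\dots,k_n$, there is a smooth function $m$, $T$-periodic in time, such that \eqref{1.3} has $n$ linearly stable coexistence states, of orders $k_1,\dots,k_n$, on different orbits of the Poincar\'e map.
\end{theorem}

The proof uses the following persistence property.

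\begin{lemma}\label{le5.2}
Consider $T$-periodic competition systems under Neumann conditions,
\begin{align*}
\p_tu-d_1\Delta u&=\langle B_{1,l},\nabla u\rangle+u(m_{1,l}-a_lu-b_lv),\\
\p_tv-d_2\Delta v&=\langle B_{2,l},\nabla v\rangle+v(m_{2,l}-c_lu-\tilde a_lv).
\end{align*}
Suppose that $B_{j,l}\to0$ and $m_{j,l}\to m_j$ weakly-$*$ in $L^\infty$, and that $(a_l,b_l,c_l,\tilde a_l)\to(1,b,c,1)$ uniformly. Then every linearly stable coexistence state of the limit system is a uniform limit of linearly stable coexistence states, of the same order, of these systems.
\end{lemma}

\begin{proof}
Let $\mc P_l$ and $\mc P$ be the Poincar\'e maps in $\mc C(\bar\O)^2$. Let $z_l$ be bounded positive initial data, converging weakly-$*$ to $z$. The corresponding solutions are uniformly bounded on $[0,T]$, and their gradients are $O(t^{-1/2})$ in $L^2(\O)$. By the parabolic $L^p$ estimates \cite[Ch. IV]{LSU}, they and their gradients are precompact in the uniform norm away from $t=0$. We can therefore pass to the limit in Duhamel's formula. It follows that both $\mc P_l(z_l)$ and $\mc P(z_l)$ converge to the value at time $T$ of the solution of the limit system with datum $z$.

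The same argument applies to the variational equations. Hence $\mc P_l\to\mc P$ in $\mc C^1$ on bounded sets of positive data, and so do the iterates. Near a linearly stable state of order $k$, the map $\mc P^k$ is a strict contraction of a small ball in an equivalent norm. So is $\mc P_l^k$ for large $l$, and its fixed point has the required properties.
\end{proof}

\subsection*{Proof of Theorem \ref{th5.1}:}
Apply Theorem \ref{th4.1} with $\mc L_j=-d_j\Delta$, Neumann conditions, $a=d=1$, $\iota=-1$ and $g(t)=\cos(2\pi t/T)$. Let $\l,\mu$ be the resulting growth rates. We produce the difference $\l-\mu$ by homogenization.

For $\omega\ge0$, let $\chi_{j,\omega}(\vartheta)$ be the $2\pi$-periodic solution with zero mean of
\[
\omega\chi'-d_j\chi''=\cos\vartheta.
\]
The mean of $d_j(\chi_{j,\omega}')^2$ is
\[
e_j(\omega):=\frac{d_j}{2(d_j^2+\omega^2)}.
\]
The difference $e:=e_1-e_2$ has the sign of $(d_2-d_1)(d_1d_2-\omega^2)$. So there are nonnegative integer multiples $\omega_\pm$ of $2\pi/T$ with $\pm e(\omega_\pm)>0$.

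The function $\l-\mu$ is a bounded pointwise limit in $\O$ of functions $\sum_\pm e(\omega_\pm)W_\pm^2$, where $W_\pm\in\mc C_c^\infty(\O)$ have disjoint supports. By Lemma \ref{le5.2}, we may modify $\mu$ and assume that $\l-\mu$ has this form. For an integer $l\ge1$, put $\vartheta_\pm:=lx_1+\omega_\pm l^2t$ and
\[
m_l:=\l+g+\sum_\pm\big(lW_\pm\cos\vartheta_\pm-e_1(\omega_\pm)W_\pm^2\big),\qquad
S_j:=\frac1l\sum_\pm W_\pm\chi_{j,\omega_\pm}(\vartheta_\pm).
\]
These functions are smooth and $T$-periodic. The $S_j$ tend to zero uniformly and vanish near $\p\O$.

The substitution $(u,v)=(e^{S_1}\tilde u,e^{S_2}\tilde v)$ turns \eqref{1.3}, with $m=m_l$, into a system of the form in Lemma \ref{le5.2}. Its drifts are $B_{j,l}=2d_j\nabla S_j$, and its growth rates are
\begin{align*}
m_{j,l}&=m_l-\p_tS_j+d_j\Delta S_j+d_j|\nabla S_j|^2\\
&=\l+g+\sum_\pm\Big(2d_j\,\p_{x_1}W_\pm\,\chi_{j,\omega_\pm}'+W_\pm^2\big[d_j(\chi_{j,\omega_\pm}')^2-e_1(\omega_\pm)\big]\Big)+O(1/l).
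\end{align*}
In the weak-$*$ sense, the drifts tend to zero, $m_{1,l}\to\l+g$ and $m_{2,l}\to\mu+g$. By Lemma \ref{le5.2}, $m=m_l$ has the required properties for large $l$. \hfill$\Box$

\medskip
The condition $d_1\ne d_2$ is optimal. Suppose that $d_1=d_2$ and $b,c<1$, and let $(u,v)$ be a coexistence state of \eqref{1.3}. As in \cite{CL}, the function $w:=(1-c)u-(1-b)v$ solves
\[
\p_tw-d_1\Delta w=(m-u-v)w.
\]
Since $u$ is a positive periodic strict supersolution of this equation, $w=0$. Then $u$ solves a scalar periodic logistic equation, which has at most one positive periodic solution \cite{Hess}. Thus the coexistence state is unique.

\end{document}
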